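\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Matrix Chaos Inequalities and Factorization through Flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The norm of a matrix chaos, that is, of a random matrix that depends polynomially on independent random variables, is governed by the flattenings of its coefficient tensor. Bandeira, Lucca, Nizi\'c-Nikolac and van Handel made this precise in four inequalities. Each was obtained by induction from a different result on linear random matrices, and the two strong ones relied on the theories of intrinsic freeness and universality.

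We give a short, self-contained proof of all four. Multiplication by a gaussian chaos is a sum of operators that factor through its flattenings, and each of these is bounded by two uses of one elementary estimate. This extends a recent argument for linear gaussian matrices to every order at once. Other distributions are then handled by symmetrization, with no universality theorem. Several of the logarithmic factors improve in the process.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Matrix concentration inequalities estimate the norm of a random matrix that is a linear function of independent random variables. Many matrices met in the analysis of algorithms, such as graph matrices and Khatri-Rao matrices, are instead polynomial functions of such variables. After decoupling, the basic model of this kind is the \emph{matrix chaos}
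\begin{equation}\label{eq:chaos}
    Y=\sum_{i_1,\dots,i_q\in[m]} h^{(1)}_{i_1}\cdots h^{(q)}_{i_q}\,A_{i_1,\dots,i_q},
\end{equation}
where the $h_i^{(t)}$ are independent copies of a centered random variable $h$ and the coefficients are deterministic matrices.

Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNvH} showed that $\E\|Y\|$ is controlled by the \emph{flattenings} of the coefficients, the matrices obtained by distributing all indices between rows and columns. Their main result consists of four inequalities \cite[Theorems 2.4--2.7]{BLNvH}: a noncommutative Khintchine (NCK) inequality, a Rosenthal inequality that is suited to sparse or heavy-tailed $h$, and a \emph{strong} form of each, whose leading term carries no dimensional factor.

Our purpose is to prove these four inequalities, lower bounds included, from first principles. The main tools are gaussian integration by parts, the Cauchy--Schwarz inequality and symmetrization. No matrix concentration inequality is assumed.

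\medskip

\textbf{Contributions and prior work.}
The proofs in \cite{BLNvH} follow a scheme of Haagerup and Pisier \cite{HP}: apply a linear inequality in one group of variables, recognize its parameters as norms of chaoses of lower order, and induct. There are four inductions. Their inputs are the linear NCK inequality \cite[\S 9.8]{Pis}, the matrix Rosenthal inequality \cite{MJCFT}, the intrinsic freeness theorem \cite{BBvH}, the universality theorem \cite{BvH}, and Talagrand's comparison theorem for subgaussian processes.

Two of these inputs have since been simplified. Tropp \cite{Tro26} gave a more elementary proof of universality. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} gave a short proof of the strong NCK inequality for linear gaussian matrices, with the optimal logarithm, by letting the matrix act on polynomials of low degree. For non-gaussian sums they point to universality, and they announce further work by operator methods. The shortest proof of the chaos inequalities that we can assemble from the literature inserts \cite{BKNPW,Tro26} into \cite{BLNvH}. It still needs universality, the matrix Rosenthal inequality, and the four inductions with their intermediate flattenings.

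Of these ingredients we keep only the argument of \cite{BKNPW}, which is the work closest to ours. In particular, the case $q=1$ of Theorem~\ref{thm:gauss} below is essentially \cite[Theorem 1.5]{BKNPW}, and the two uses of Cauchy--Schwarz in Lemma~\ref{lem:key} are those of \cite[Proposition 1.3]{BKNPW}. The other ingredients are replaced by two observations.

\medskip

\noindent(i) \emph{A gaussian chaos of any order can be bounded directly.} Multiplication by $Y$ is a sum of $2^q$ operators $D_T^*F_TD_{T^c}$, where $F_T$ is a flattening and $D_T$ is an iterated gradient. One estimate removes the left factor at an additive cost, and the same estimate for $Y^\top$ removes the right factor. It is used twice, whatever the value of $q$, and it gives the NCK and strong NCK bounds together.

\medskip

\noindent(ii) \emph{The gaussian bound suffices for every distribution.} After symmetrization, $Y$ is dominated by a gaussian chaos whose coefficients carry random weights. The weights merely rescale the rows and columns of each flattening, and they change its norm very little. This one fact gives the upper, lower and strong Rosenthal bounds.

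\medskip

Both observations draw on older ideas. The factorization in (i) is Wick ordering; analogous decompositions were used by Buchholz \cite{Buc} and Nou \cite{Nou} to prove Khintchine inequalities for free groups and deformed gaussians. The estimate in (ii) comes from Rudelson's self-bounding argument \cite{Rud}, a familiar way to pass from NCK to the ordinary Rosenthal inequality (see \cite{Tro16}); a related computation gives the linear Rosenthal lower bound in \cite{BLNvH}. What we add is the two-sided use of the estimate in (i), which keeps logarithms out of the leading term, and the use of (ii) on all flattenings of a chaos in place of universality.

\medskip

\textbf{Notation.}
The symbols $\lesssim$ and $\lesssim_q$ hide, respectively, an absolute constant and a constant depending on $q$ alone. Maximum and minimum are $\vee$ and $\wedge$. Matrices are real, $\|M\|$ is the operator norm, and $|x|$ and $x\cdot y$ are the Euclidean norm and inner product. We set $\|h\|_{\psi_2}=\inf\{K>0:\E e^{h^2/K^2}\le2\}$. The letters $g$ and $\varepsilon$ denote standard gaussians and uniform signs, independent of each other and of all other variables unless we couple them explicitly.

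%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrix chaos inequalities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Section~\ref{sec:flat} defines the parameters, section~\ref{sec:main} states the inequalities, and section~\ref{sec:approach} sets up the method. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Matrix chaos and flattenings}\label{sec:flat}

Throughout, $Y$ is the chaos \eqref{eq:chaos}, its coefficients have size $d_1\times d_2$, and $d=d_1\vee d_2$. The entries of the coefficients form a tensor $\cA$ with $q$ chaos coordinates and two matrix coordinates. For $S\subseteq[q]$, let $[m]^S$ be the set of multi-indices $(i_t)_{t\in S}$, and let $S^c=[q]\setminus S$. Multi-indices on disjoint sets are joined by juxtaposition.

For $T\subseteq[q]$, the $\boldsymbol\sigma$\textbf{-flattening} $F_T=F_T(\cA)$ is the block matrix
\[
    F_T=\big(A_{ij}\big)_{i\in[m]^T,\ j\in[m]^{T^c}}.
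\]
For nonempty $S\subseteq[q]$, the $\boldsymbol v$\textbf{-flattening} $V_S$ is the matrix that lists the entries of $\cA$ with rows indexed by $[m]^S$ and columns indexed by all the other coordinates, the two matrix coordinates included. Put
\[
    \sigma(\cA)=\max_{T}\|F_T\|,\qquad
    v(\cA)=\max_{S\ne\varnothing}\|V_S\|,\qquad
    w(\cA)=\sigma(\cA)\wedge v(\cA).
\]
Finally, let $\cA|_{i_t=k}$ be the slice of $\cA$ in which the $t$th chaos coordinate is frozen at $k$, and put
\[
    r(\cA)=\max_{t\in[q],\,k\in[m]}\sigma(\cA|_{i_t=k}).
\]
Every flattening of this slice has Frobenius norm equal to the length of the $k$th row of $V_{\{t\}}$. Hence
\begin{equation}\label{eq:rv}
    r(\cA)\le v(\cA).
\end{equation}

The parameters $\sigma,v,r$ are those of \cite{BLNvH}. There, $r(\cA)$ is defined by means of block-diagonal matrices whose blocks are $\sigma$-flattenings of slices with one or more frozen chaos coordinates. The two definitions agree, because freezing further coordinates only passes to a submatrix.

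\subsection{The main inequalities}\label{sec:main}

\subsubsection{Gaussian chaos}

All our upper bounds come from one moment estimate.

\begin{theorem}[Gaussian chaos]\label{thm:gauss}
Let $h$ be standard gaussian. For every integer $p\ge1$,
\[
    \big(\E\|Y\|^{2p}\big)^{\frac1{2p}}\le
    2^q\,d^{\frac1{2p}}\sqrt{\sigma(\cA)^2+(p^q-1)\,w(\cA)^2}.
\]
In particular, the choice $p=\lceil\log(d+1)\rceil$ gives
\begin{equation}\label{eq:gauss}
    \E\|Y\|\lesssim_q\sigma(\cA)+\log(d+1)^{\frac q2}\,w(\cA).
\end{equation}
\end{theorem}

\subsubsection{NCK and strong NCK}

The same bound holds for other distributions, up to a scale factor.

\begin{theorem}[NCK inequalities]\label{thm:nck}
Let $h$ be centered, and let $K$ be either $\|h\|_{\psi_2}$ or $\|h\|_{L^{1\vee\log m}}$. Then
\[
    \|h\|_{L^1}^q\,\sigma(\cA)\lesssim_q\E\|Y\|\lesssim_q
    K^q\Big(\sigma(\cA)+\log(d+1)^{\frac q2}\,w(\cA)\Big).
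\]
\end{theorem}

Using $w\le\sigma$ gives \cite[Theorem 2.4]{BLNvH}. Using $w\le v$ gives \cite[Theorem 2.5]{BLNvH}, where the factor in front of $v(\cA)$ is $\log(d+m)^{(q+2)/2}$.

\subsubsection{Rosenthal and strong Rosenthal}

In the next bounds, the distribution of $h$ does not enter the leading term.

\begin{theorem}[Rosenthal inequalities]\label{thm:ros}
Let $h$ be centered with unit variance, and set $L=\log(d+m)$ and $\alpha=\|h\|_{L^{2\vee\log(d+m)}}$. Then, for a constant $C_q$ depending on $q$ alone,
\begin{equation}\label{eq:ros}
    \sigma(\cA)-C_q\,\alpha^qL^{\frac12}\,r(\cA)\lesssim_q\E\|Y\|\lesssim_q
    L^{\frac q2}\sigma(\cA)+\alpha^qL^{\frac{q+1}2}\,r(\cA).
\end{equation}
Moreover,
\begin{equation}\label{eq:strongros}
    \E\|Y\|\lesssim_q\sigma(\cA)+\alpha^qL^{\frac q2}\,v(\cA).
\end{equation}
\end{theorem}

Inequality \eqref{eq:ros} gives \cite[Theorem 2.6]{BLNvH}, whose lower bound has $L^{q/2}$ in place of $L^{1/2}$. Inequality \eqref{eq:strongros} gives \cite[Theorem 2.7]{BLNvH}, which has $L^{(q+3)/2}$ in place of $L^{q/2}$.

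\begin{remark}[Small dimensions]
The moment exponents are written in \cite{BLNvH} as $\log m$ and $\log(d+m)$. These differ from ours only if $m\le2$ or $d+m\le7$, respectively. In those cases some such convention is needed for the upper bound in Theorem~\ref{thm:nck} and the lower bound in \eqref{eq:ros}, as a tensor with one nonzero entry and a very sparse $h$ show. The upper bounds in Theorem~\ref{thm:ros} hold for $d+m\le7$ with any value of $\alpha$, since $\E\|Y\|\le m^q\sigma(\cA)$.
\end{remark}

\subsection{Factorization approach}\label{sec:approach}

\subsubsection{The linear case}

Equip vector-valued polynomials in standard gaussian variables with the inner product $\langle f,f'\rangle=\E[f\cdot f']$ and its norm $\|f\|_2$. By gaussian integration by parts, the adjoint of the partial derivative $\partial_i$ is $\partial_i^*=g_i-\partial_i$. Thus, as operators on polynomials,
\begin{equation}\label{eq:ccr}
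    g_i=\partial_i^*+\partial_i,\qquad\qquad
    \partial_i\partial_j^*=\partial_j^*\partial_i+1_{i=j}.
\end{equation}
For $q=1$, the first identity gives $Yf=\sum_i\partial_i^*A_if+\sum_iA_i\partial_if$, and the second gives
\[
    \Big\|\sum_i\partial_i^*A_if\Big\|_2^2
    =\sum_i\|A_if\|_2^2+\sum_{i,j}\langle A_i\partial_jf,A_j\partial_if\rangle .
\]
The key point of \cite{BKNPW} is that the degree of $f$ enters only through the last sum, and that this sum is controlled by $w(\cA)$.

\subsubsection{Factorization}

For general $q$, write $\partial^{(t)}_k$ for the derivative in $g_k^{(t)}$. Operators with different superscripts commute. For $i\in[m]^S$, set $\partial_i=\prod_{t\in S}\partial^{(t)}_{i_t}$. The iterated gradient and its adjoint are
\[
    D_Sf=(\partial_if)_{i\in[m]^S},\qquad\qquad
    D_S^*z=\sum_{i\in[m]^S}\partial_i^*z_i,
\]
and $D_\varnothing$ is the identity. Let $Y$ be a gaussian chaos. Replace each of its $q$ gaussian factors by $\partial^*+\partial$ and expand, letting $T$ record the factors that contribute $\partial^*$. For every $\R^{d_2}$-valued polynomial $f$, we obtain
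\begin{equation}\label{eq:factor}
    Yf=\sum_{T\subseteq[q]}\ \sum_{i\in[m]^T}\ \sum_{j\in[m]^{T^c}}\partial_i^*A_{ij}\partial_jf
    =\sum_{T\subseteq[q]}D_T^*\,F_T\,D_{T^c}f.
\end{equation}
All the $\sigma$-flattenings appear in this one identity.

The new feature for $q\ge2$ is that a flattening can have a gradient on both sides. Bounding either gradient by its norm would multiply $\sigma(\cA)$ by a logarithm. We avoid this by comparing $\|D_T^*F_Tu\|_2$ with $\|F_Tu\|_2$ itself (Lemma~\ref{lem:key}). The flattening is then still available when we remove the second gradient.

\subsubsection{Random weights}

For general $h$, let $\cA^h$ be the random tensor with coefficients $h^{(1)}_{i_1}\cdots h^{(q)}_{i_q}A_{i_1,\dots,i_q}$, and let $H_t=\max_k|h_k^{(t)}|$. A $\sigma$- or $v$-flattening of $\cA^h$ is the same flattening of $\cA$, multiplied on each side by a diagonal matrix of weights. Therefore
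\begin{equation}\label{eq:crude}
    \sigma(\cA^h)\le H_1\cdots H_q\,\sigma(\cA),\qquad
    v(\cA^h)\le H_1\cdots H_q\,v(\cA).
\end{equation}
The $H_t$ are independent, and bounding a maximum by a sum gives
\begin{equation}\label{eq:max}
    \|H_t\|_{L^s}\le m^{1/s}\|h\|_{L^s}\le e\,\|h\|_{L^s}
    \qquad\text{for }s\ge1\vee\log m.
\end{equation}
The passage from gaussian to general chaos is summarized in two statements.

\begin{proposition}[Reduction to weighted flattenings]\label{prop:reduce}
For every centered $h$,
\[
    \E\,\sigma(\cA^h)\lesssim_q\E\|Y\|\lesssim_q
    \E\,\sigma(\cA^h)+\log(d+1)^{\frac q2}\,\E\,w(\cA^h).
\]
\end{proposition}

\begin{proposition}[Stability under weights]\label{prop:stable}
In the setting of Theorem~\ref{thm:ros},
\[
    \E\big|\sigma(\cA^h)-\sigma(\cA)\big|\lesssim_q\alpha^qL^{\frac12}\,r(\cA).
\]
\end{proposition}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
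\section{Proofs of the main inequalities}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of the gaussian chaos inequality}

We abbreviate $\sigma=\sigma(\cA)$, $v=v(\cA)$ and $w=w(\cA)$. Let $\cP_{<p}$ denote the vector-valued polynomials that have degree less than $p$ in each of the $q$ vectors $g^{(t)}=(g_k^{(t)})_{k\in[m]}$. This class is preserved by derivatives and by multiplication by deterministic matrices. We first check the classical bound
\begin{equation}\label{eq:degree}
    \|D_Sf\|_2^2\le(p-1)^{|S|}\|f\|_2^2\qquad\text{for }f\in\cP_{<p}.
\end{equation}
The symmetric operator
\[
    N_t=D_{\{t\}}^*D_{\{t\}}=\sum_k\Big(g_k^{(t)}\partial_k^{(t)}-\big(\partial_k^{(t)}\big)^2\Big)
\]
preserves $\cP_{<p}$. It sends a monomial of degree $n$ in $g^{(t)}$ to $n$ times itself plus monomials of lower degree. Its eigenvalues on $\cP_{<p}$ therefore lie in $\{0,\dots,p-1\}$. Since $D_S^*D_S=\prod_{t\in S}N_t$, we obtain \eqref{eq:degree}.

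\begin{lemma}[Removing a gradient]\label{lem:key}
For every $T\subseteq[q]$ and every $u\in\cP_{<p}$ with values in the domain of $F_T$,
\[
    \|D_T^*F_Tu\|_2^2\le\|F_Tu\|_2^2+(p^{|T|}-1)\,w^2\,\|u\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $F_Tu=(z_i)_{i\in[m]^T}$, so that the left side equals $\sum_{i,j}\langle z_i,\partial_i\partial_j^*z_j\rangle$. Apply the second identity in \eqref{eq:ccr} in each coordinate $t\in T$, and let $S$ record the coordinates that contribute $\partial^*\partial$. This gives
\begin{equation}\label{eq:expand}
    \|D_T^*F_Tu\|_2^2=\sum_{S\subseteq T}\E\,Q_S,\qquad
    Q_S=\sum_{i,j\in[m]^S}\ \sum_{k\in[m]^{T\setminus S}}\partial_jz_{ik}\cdot\partial_iz_{jk}.
\end{equation}
The term $S=\varnothing$ equals $\|F_Tu\|_2^2$.

Fix $S\ne\varnothing$. Denote the entries of $F_T$ by $F_{iab}$, where $i\in[m]^S$, the index $a$ collects the remaining row coordinates, and $b$ is the column index. The array $(F_{iab})$ can be read in two ways. With rows $(i,a)$ and columns $b$ it is $F_T$, and with rows $i$ and columns $(a,b)$ it is $V_S$. Setting $x_{jb}=\partial_ju_b$, we have
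\[
    Q_S=\sum_{i,j,a,b,c}F_{iab}\,x_{jb}\,F_{jac}\,x_{ic}.
\]
We pair the four factors in two ways and apply Cauchy--Schwarz to each pairing:
\begin{alignat*}{2}
    Q_S&=\sum_{i,j,a}\Big(\sum_bF_{iab}x_{jb}\Big)\Big(\sum_cF_{jac}x_{ic}\Big)
    &&\le\sum_{i,j,a}\Big(\sum_bF_{iab}x_{jb}\Big)^2\le\|F_T\|^2\,|x|^2,\\
    Q_S&=\sum_{a,b,c}\Big(\sum_iF_{iab}x_{ic}\Big)\Big(\sum_jF_{jac}x_{jb}\Big)
    &&\le\sum_{a,b,c}\Big(\sum_iF_{iab}x_{ic}\Big)^2\le\|V_S\|^2\,|x|^2.
\end{alignat*}
Here $|x|^2=\sum_{j,b}x_{jb}^2=|D_Su|^2$. By \eqref{eq:degree}, it follows that $\E\,Q_S\le w^2(p-1)^{|S|}\|u\|_2^2$. Insert this in \eqref{eq:expand} and use $\sum_{\varnothing\ne S\subseteq T}(p-1)^{|S|}=p^{|T|}-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gauss}}]
Let $f\in\cP_{<p}$ take values in $\R^{d_2}$. Fix $T\subseteq[q]$, and put $U=T^c$ and $z=F_TD_Uf\in\cP_{<p}$. The chaos $Y^\top$ has the same parameters $\sigma$ and $v$ as $Y$, and its $\sigma$-flattening indexed by $U$ is $F_T^\top$. Lemma~\ref{lem:key} for $Y^\top$ therefore gives
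\[
    \|z\|_2^2=\langle f,D_U^*F_T^\top z\rangle
    \le\|f\|_2\,\sqrt{\sigma^2+(p^{|U|}-1)w^2}\ \|z\|_2,
\]
so that $\|z\|_2^2\le(\sigma^2+(p^{|U|}-1)w^2)\|f\|_2^2$. Now apply Lemma~\ref{lem:key} for $Y$ with $u=D_Uf$. Together with \eqref{eq:degree}, it yields
\[
    \|D_T^*F_TD_Uf\|_2^2\le\|z\|_2^2+(p^{|T|}-1)\,w^2\,p^{|U|}\|f\|_2^2
    \le\big(\sigma^2+(p^q-1)w^2\big)\|f\|_2^2.
\]
Summing over $T$ in \eqref{eq:factor}, we find that
\[
    \|Yf\|_2\le\Lambda\|f\|_2\quad\text{for all }f\in\cP_{<p},
    \qquad\text{where }\Lambda=2^q\sqrt{\sigma^2+(p^q-1)w^2}.
\]
The same holds for $Y^\top$.

Start from a constant basis vector $e_a\in\R^{d_2}$ and multiply alternately by $Y$ and $Y^\top$, $p$ times in all. Each multiplication raises the degree in every $g^{(t)}$ by at most one, so each acts on an element of $\cP_{<p}$. The final vector has squared length $e_a^\top(Y^\top Y)^pe_a$. Summing over $a$ gives $\E\|Y\|^{2p}\le\E\Tr(Y^\top Y)^p\le d\,\Lambda^{2p}$.
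\end{proof}

\subsection{Proof of the reduction to weighted flattenings}

The following comparisons are standard (see \cite[\S 4.2 and \S 6.1]{LT}). We include their short proofs.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $B_1,\dots,B_m$ be deterministic matrices of the same size, and let $\xi_1,\dots,\xi_m$ be independent copies of an integrable random variable $\xi$. Then
\begin{equation}\label{eq:symup}
    \E\Big\|\sum_i(\xi_i-\E\xi)B_i\Big\|\le2\,\E\Big\|\sum_i\varepsilon_i\xi_iB_i\Big\|
    \le\sqrt{2\pi}\,\E\Big\|\sum_ig_i\xi_iB_i\Big\|.
\end{equation}
If $\xi$ is centered, then also
\begin{equation}\label{eq:symcentered}
    \frac12\,\E\Big\|\sum_i\varepsilon_i\xi_iB_i\Big\|\le\E\Big\|\sum_i\xi_iB_i\Big\|
    \lesssim\|\xi\|_{\psi_2}\,\E\Big\|\sum_ig_iB_i\Big\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi_i')$ be an independent copy of $(\xi_i)$. The sums $\sum_i(\xi_i-\xi_i')B_i$ and $\sum_i\varepsilon_i(\xi_i-\xi_i')B_i$ have the same law. Applying Jensen's inequality in $\xi'$ to one and the triangle inequality to the other gives the first inequality in each display. The second inequality in \eqref{eq:symup} is Jensen's inequality, since $g_i$ has the law of $\varepsilon_i|g_i|$ and $\E|g_i|=\sqrt{2/\pi}$.

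For the last inequality, assume that $\|\xi\|_{\psi_2}=1$. For $s\ge0$,
\[
    \PP(|\xi|>2+s)\le2e^{-(2+s)^2}\le\sqrt{2/\pi}\,e^{-(1+s)^2/2}\le\PP(|g|>s).
\]
We may thus couple the variables so that $|\xi_i|\le2+|g_i|$. The function $a\mapsto\E\|\sum_i\varepsilon_ia_iB_i\|$ is convex and even in each $a_i$, hence nondecreasing in each $|a_i|$. Consequently
\[
    \E\Big\|\sum_i\varepsilon_i\xi_iB_i\Big\|\le
    2\,\E\Big\|\sum_i\varepsilon_iB_i\Big\|+\E\Big\|\sum_ig_iB_i\Big\|.
\]
We conclude by \eqref{eq:symup}, applied to $\xi$ and to the constant $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:reduce}}]
Let $Y_\varepsilon$ and $Y_g$ be obtained from $Y$ by replacing each $h_i^{(t)}$ by $\varepsilon_i^{(t)}h_i^{(t)}$ and by $g_i^{(t)}h_i^{(t)}$, respectively. As $Y$ is linear in each of $q$ independent vectors, we can apply Lemma~\ref{lem:sym} to these vectors in turn, conditionally on the others. This gives
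\[
    2^{-q}\,\E\|Y_\varepsilon\|\le\E\|Y\|\le(2\pi)^{\frac q2}\,\E\|Y_g\|.
\]
Given the variables $h_i^{(t)}$, the matrix $Y_g$ is a gaussian chaos with coefficient tensor $\cA^h$. The upper bound thus follows from \eqref{eq:gauss}.

The lower bound is the usual stacking argument. For matrices $B_i$ and a unit vector $x$, the variable $W=|\sum_i\varepsilon_iB_ix|$ satisfies $\E W^2=\sum_i|B_ix|^2$ and $\E W^4\le3(\E W^2)^2$. H\"older's inequality gives $\E W\ge(\E W^2/3)^{1/2}$. Optimizing over $x$, we obtain
\[
    \E\Big\|\sum_i\varepsilon_iB_i\Big\|\ge3^{-\frac12}\Big\|\sum_ie_i\otimes B_i\Big\|,
\]
and by transposition the same holds with $e_i^\top$ in place of $e_i$. Use this in $Y_\varepsilon$ for $t=1,\dots,q$, replacing $\varepsilon_i^{(t)}$ by the tensor factor $e_i$ if $t\in T$ and by $e_i^\top$ otherwise. The resulting matrix is $F_T(\cA^h)$, up to the order of its rows and columns. As $T$ is arbitrary, $\E_\varepsilon\|Y_\varepsilon\|\ge3^{-q/2}\sigma(\cA^h)$.
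\end{proof}

\subsection{Proof of the NCK inequalities}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nck}}]
For $K=\|h\|_{\psi_2}$, apply the last inequality in \eqref{eq:symcentered} to each of the $q$ vectors, and then apply \eqref{eq:gauss}. For $K=\|h\|_{L^{1\vee\log m}}$, combine Proposition~\ref{prop:reduce} with \eqref{eq:crude} and \eqref{eq:max}.

For the lower bound, the signs of the weights only change the signs of rows and columns of a flattening. Hence, by Jensen's inequality,
\[
    \E\|F_T(\cA^h)\|=\E\|F_T(\cA^{|h|})\|\ge\|\E F_T(\cA^{|h|})\|=\|h\|_{L^1}^q\|F_T(\cA)\|.
\]
Maximize over $T$ and use Proposition~\ref{prop:reduce}.
\end{proof}

\subsection{Proof of the Rosenthal inequalities}

We first measure the effect of a single vector of weights, by the argument of \cite{Rud}.

\begin{lemma}[Weighted block rows]\label{lem:rows}
Let $B_1,\dots,B_m$ be deterministic matrices of the same size with $n$ columns, and let $\rho=\max_i\|B_i\|$. Let $h_1,\dots,h_m$ be i.i.d.\ with $\E h_i^2=1$, and let $H=\max_i|h_i|$. Then
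\[
    \E\,\bigg|\Big\|\sum_ih_i\,e_i\otimes B_i\Big\|-\Big\|\sum_ie_i\otimes B_i\Big\|\bigg|
    \lesssim\log(n+1)^{\frac12}\,\|H\|_{L^2}\,\rho.
\]
\end{lemma}

\begin{proof}
Call the two norms $Z$ and $a$. With $M_i=h_i^2B_i^\top B_i$, we have $Z^2=\|\sum_iM_i\|$ and $a^2=\|\sum_i\E M_i\|$. The number $\Delta=\E|Z^2-a^2|$ is finite, and we may assume it is positive. Apply \eqref{eq:symup} to $\xi_i=h_i^2$, and then \eqref{eq:gauss} with $q=1$ and $w\le\sigma$, conditionally on the $h_i$. As $M_i^2\preceq H^2\rho^2M_i$, we get
\[
    \Delta\lesssim\E\Big\|\sum_ig_iM_i\Big\|
    \lesssim\log(n+1)^{\frac12}\,\E\Big\|\sum_iM_i^2\Big\|^{\frac12}
    \le\log(n+1)^{\frac12}\,\rho\,\E[HZ].
\]
Since $\E Z^2\le a^2+\Delta$, Cauchy--Schwarz gives $\E[HZ]\le\sqrt2\,\|H\|_{L^2}\,(a\vee\sqrt\Delta)$. On the other hand, $|Z^2-a^2|$ dominates both $a|Z-a|$ and $|Z-a|^2$. Therefore
\[
    \E|Z-a|\le\frac{\Delta}{a\vee\sqrt\Delta}\lesssim\log(n+1)^{\frac12}\,\|H\|_{L^2}\,\rho.\qedhere
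\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:stable}}]
Fix $T\subseteq[q]$. For $0\le t\le q$, let $G_t$ be the flattening $F_T$ of the tensor with coefficients $h^{(1)}_{i_1}\cdots h^{(t)}_{i_t}A_{i_1,\dots,i_q}$. Thus $G_0=F_T(\cA)$ and $G_q=F_T(\cA^h)$.

Suppose that $t\in T$, and group the rows of $G_{t-1}$ into blocks $B_1,\dots,B_m$ according to the value of $i_t$. These blocks are independent of $h^{(t)}$, and the corresponding blocks of $G_t$ are $h_k^{(t)}B_k$. Each $B_k$ is a $\sigma$-flattening of the slice $\cA|_{i_t=k}$ with weighted rows and columns, so $\|B_k\|\le H_1\cdots H_{t-1}\,r(\cA)$. If $t\notin T$, the same is true after transposing. In either case the blocks have at most $m^qd$ columns. Applying Lemma~\ref{lem:rows} conditionally on $h^{(1)},\dots,h^{(t-1)}$, and then \eqref{eq:max} with $s=2\vee L$, we obtain
\[
    \E\big|\|G_t\|-\|G_{t-1}\|\big|\lesssim_q\alpha^tL^{\frac12}\,r(\cA)\le\alpha^qL^{\frac12}\,r(\cA),
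\]
where we used $\alpha\ge\|h\|_{L^2}=1$. Summing over $t$ bounds $\E\big|\|F_T(\cA^h)\|-\|F_T(\cA)\|\big|$, and summing over $T$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ros}}]
By Proposition~\ref{prop:stable},
\begin{equation}\label{eq:mean}
    \big|\E\,\sigma(\cA^h)-\sigma(\cA)\big|\le C_q\,\alpha^qL^{\frac12}\,r(\cA).
\end{equation}
Proposition~\ref{prop:reduce} with $w\le\sigma$ gives
\[
    \E\,\sigma(\cA^h)\lesssim_q\E\|Y\|\lesssim_qL^{\frac q2}\,\E\,\sigma(\cA^h),
\]
and inserting \eqref{eq:mean} yields both sides of \eqref{eq:ros}. Proposition~\ref{prop:reduce} with $w\le v$, together with \eqref{eq:crude}, \eqref{eq:max} and \eqref{eq:mean}, gives
\[
    \E\|Y\|\lesssim_q\sigma(\cA)+\alpha^qL^{\frac12}\,r(\cA)+\alpha^qL^{\frac q2}\,v(\cA).
\]
By \eqref{eq:rv}, the last term absorbs the middle one. This proves \eqref{eq:strongros}.
\end{proof}

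\end{document}
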